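\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\hf}{\tfrac12}
\newcommand{\T}{\mathsf T}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\bd}{\mathbf d}

\begin{document}

\title[Several fixed rhombi on the symmetry axis]{Rhombus tilings of a
symmetric hexagon which contain an arbitrary set of rhombi on the symmetry axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a weighted enumeration of the rhombus tilings of a symmetric
hexagon which contain any prescribed set of rhombi on the symmetry axis.
It implies Conjectures~2 and~3 of Fulmek and Krattenthaler. We also determine
the joint distribution of the rhombi which cover the axis, and its limit when
the weight is fixed and the hexagon grows.
\end{abstract}

\maketitle

\section{Introduction}

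Take a hexagon with integer sides $a,b,c,a,b,c$ and angles of $120^\circ$,
and tile it by unit rhombi with angles of $60^\circ$ and $120^\circ$.
MacMahon's theorem on plane partitions \cite{Mac} says that this can be done in
\begin{equation}\label{eq:Mac}
\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}
\end{equation}
ways. How many of these tilings contain given rhombi?

For one rhombus in a large hexagon the answer is due to Cohn, Larsen and Propp
\cite{CLP}. Exact results for the central rhombus of a symmetric hexagon were
found by Ciucu and Krattenthaler \cite{CK} and by Helfgott and Gessel \cite{HG}.
Fulmek and Krattenthaler \cite{FK} then obtained a single sum for any one
rhombus on the symmetry axis which crosses two of the sides. They asked for the
extension to a set $L$ of rhombi on this axis, and in Conjectures~1--3 of
\cite{FK} they proposed formulas for
\[
L=\{1,\dots,r\},\qquad\{1,\dots,r-1,r+1\},\qquad\{1,\dots,r-1,r+2\}.
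\]

The first conjecture was proved by Ciucu and Krattenthaler (see the account in
\cite[Sec.~1]{By}). Byun \cite{By} extended it to nonsymmetric hexagons, and Byun
and Lai \cite{BL} found weighted formulas of this type. We know of no earlier
proof of the other two. For rhombi in general position the proportion of tilings
is a determinant \cite{Ke}, for whose entries there are triple sums
\cite{Fi,Jo} and double contour integrals \cite{Pe}. Near the centre of an almost
regular hexagon, the form of the proportion for one rhombus was recently
established by Sch\"onfelder \cite{Sch}. The work closest to ours is that of
Gilmore \cite{Gi}, which we discuss after the theorems.

In this paper we treat every set $L$, and we do so with a weight. Let $m$ and $N$
be positive integers and $\eta\in\{0,1\}$. Our hexagon has two vertical sides of
length $M=2m-\eta$ and four sides of length $N+\eta$. Its horizontal symmetry
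axis is called \emph{the axis}. A rhombus is \emph{horizontal} if its long
diagonal is. There are $N$ horizontal rhombi on the axis, which we number
$1,\dots,N$ from the left.

Fix $q\ge1$. A horizontal rhombus with centre at distance $h$ from the axis has
weight $(q^h+q^{-h})/2$, the other rhombi have weight $1$, and the weight of a
tiling is the product of the weights of its rhombi. This is the reflection
symmetric case of the $q$-Racah weight of Borodin, Gorin and Rains \cite{BGR}. We
choose a tiling with probability proportional to its weight, and write $P(L)$ for
the probability that it contains all rhombi in $L$. For $q=1$, the number of such
tilings is $P(L)$ times \eqref{eq:Mac}. Put
\[
[x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad [x]_n=[x][x+1]\cdots[x+n-1],\qquad
[n]!=[1]_n,
\]
where $[x]=x$ if $q=1$. Further, let
\[
\mu_n(\tau)=\frac{[\tau]_n}{[n]!},\qquad \mu_n=\mu_n(\hf),\qquad
\rho(z)=\frac{[z]_m}{[N+1-z]_m},
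\]
with $\mu_n(\tau)=0$ for $n<0$. For $\tau=\pm\frac12$ and $1\le k,l\le N$ define
\begin{equation}\label{eq:K}
K^{N,m}_\tau(k,l)=\frac{[\tau]_l}{[l-1]!}\sum_{j=1}^k
\frac{\mu_{k-j}(\tau)\,\mu_{j-1}(1-\tau)}{[l-j+\tau]}\,
\frac{\rho(j-\tau)}{\rho(l)},
\end{equation}
and abbreviate $K=K^{N,m}_{1/2}$.

\begin{thm}\label{thm:main}
Let $L=\{l_1<\dots<l_r\}\subseteq\{1,\dots,N\}$. For both values of $\eta$,
\begin{equation}\label{eq:main}
P(L)=\det_{k,l\in L}K(k,l)
=\sum_J w(J,L)\prod_{i=1}^r\frac{\rho(j_i-\hf)}{\rho(l_i)}.
\end{equation}
The sum is over all $J=\{j_1<\dots<j_r\}$ with $1\le j_i\le l_i$, and the
coefficients, which depend neither on $m$ nor on $N$, are
\begin{equation}\label{eq:w}
w(J,L)=\det_{1\le a,b\le r}(\mu_{l_a-j_b})
\prod_{i=1}^r\frac{[\hf]_{l_i}\,\mu_{j_i-1}}{[l_i-1]!}\cdot
\frac{\prod_{a<b}[l_b-l_a][j_a-j_b]}{\prod_{a,b}[l_a-j_b+\hf]}.
\end{equation}
\end{thm}

The case $q=r=1$ is the enumeration of Theorems~1 and~2 of \cite{FK}, now as a sum
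of positive terms. To describe the dependence on $m$ in general, let
\begin{equation}\label{eq:theta}
Z=[m][m+N],\qquad
\theta(z)=\frac{\rho(z+1)}{\rho(z)}=\frac{[m+z][m+N-z]}{[z][N-z]}
=1+\frac{Z}{[z][N-z]}.
\end{equation}

\begin{thm}\label{thm:conj}
{\rm(a)} For $r\ge1$ and $0\le k\le N-r$,
\begin{multline}\label{eq:single}
P(\{1,\dots,r-1,r+k\})\\
=\frac{[\hf]_{k+1}}{[k]!}\prod_{i=1}^{r-1}\frac{\rho(i-\hf)}{\rho(i)}\;
\sum_{j=0}^k\frac{\mu_j\,\mu_{k-j}}{[k-j+\hf]}\,
\frac{\rho(r+j-\hf)}{\rho(r+k)}.
\end{multline}
In particular, Conjectures~2 and~3 of \cite{FK} are true.

{\rm(b)} For every $L$ there is a polynomial $Q_L$, with coefficients independent
of $m$ and of degree exactly $\sum_i(l_i-i)$, such that
\[
P(L)=P(\{1,\dots,r\})\,Q_L(Z)\prod_{i=1}^r\prod_{z=i}^{l_i-1}\theta(z)^{-1}.
\]
\end{thm}

For $q=1$, part (b) accounts for the empirical observation in \cite[Sec.~4]{FK}
that a degree in $m$ goes up by $2$ each time a rhombus is moved one place to the
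right.

The other two kinds of rhombi can be included as well. The vertical lattice lines
cut the hexagon into strips, numbered $1,\dots,2(N+\eta)$ from the left. In strip
$x$ there is one unit triangle which is bisected by the axis. Let $\sigma_x=0$ if
it is covered by a horizontal rhombus. Otherwise let $\sigma_x=1$ or $-1$,
according as the nonvertical sides of the covering rhombus rise or fall from left
to right. The two halves of rhombus $l$ carry the variables
$\sigma_l^-=\sigma_{2l-1+\eta}$ and $\sigma_l^+=\sigma_{2l+\eta}$. Let $\chi_l$ be
the indicator that rhombus $l$ is in the tiling, and put
\[
K'(k,l)=\delta_{k,l}-K_{-1/2}^{N+2\eta,\,m-\eta}(k+\eta,l+\eta).
\]

\begin{thm}\label{thm:all}
Let $L,A,B\subseteq\{1,\dots,N\}$, with $L$ disjoint from $A\cup B$. If $|A|=|B|$,
then
\begin{equation}\label{eq:all}
\mathbb E\Big(\prod_{l\in L}\chi_l\prod_{a\in A}\sigma_a^-
\prod_{b\in B}\sigma_b^+\Big)=\det K[LA,LB]\cdot\det K'[B,A].
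\end{equation}
If $|A|\ne|B|$, the expectation is $0$. Here $K[LA,LB]$ has the rows $L$ followed
by $A$ and the columns $L$ followed by $B$, and $K'[B,A]$ has rows $B$ and columns
$A$. Each set is listed in increasing order.
\end{thm}

The pair $(\sigma_l^-,\sigma_l^+)$ takes five values, and every function of it is
a linear combination of $1,\chi_l,\sigma_l^-,\sigma_l^+,\sigma_l^-\sigma_l^+$. So
\eqref{eq:all} determines the joint distribution of all the $\sigma_l^\pm$.

For $q=1$, $m\sim aN$ and $l\sim bN$, the term $j=l-n$ of $K(l,l)$ tends to
$\frac2\pi\mu_nx^{n+1/2}/(2n+1)$, where $x=b(1-b)/((a+b)(a-b+1))$. These are the
terms of the Taylor series of $\frac2\pi\arcsin\sqrt x$, the limit found in
\cite[Theorem~3]{FK}. For fixed $q>1$ the limit is of a different nature.

\begin{thm}\label{thm:limit}
Fix $q>1$ and put $\gamma=\prod_{i\ge1}(1-q^{1-2i})/(1-q^{-2i})$. Let $\Lambda$ be
the symmetric kernel on $\mathbb Z$ with $\Lambda(x,y)=\frac12\delta_{x,y}$ for
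$x\equiv y\pmod 2$ and
\[
\Lambda(x,y)=\frac{\gamma^2\,q^{(y-x+1)/4}}{2\,(q^{(y-x)/2}-q^{(x-y)/2})}
\qquad(x\text{ odd},\ y\text{ even}).
\]
Let the integers $m$, $u$ and $N-u$ tend to infinity, at arbitrary rates. Then
$\Pr(\sigma_{2u+x}=0)\to0$ for each $x$, and for each finite
$\Omega\subset\mathbb Z$,
\[
\Pr(\sigma_{2u+x}=1\text{ for all }x\in\Omega)\longrightarrow
\det_{x,y\in\Omega}\Lambda(x,y).
\]
\end{thm}

Knizel and Petrov \cite{KP} conjectured that $q$-Racah tilings with fixed $q$ have
a one-dimensional determinantal limit, the \emph{barcode process}, with a
symmetric kernel of period two. For $N-2m$ fixed our model is a case of theirs,
and Theorem~\ref{thm:limit} proves these assertions for it along the axis. We do
not treat other hexagons or nonsymmetric weights, and we have not identified
$\Lambda$ with the regularized series which they propose as the kernel.

Gilmore \cite{Gi} counts, for $q=1$ and even $M$, the tilings of the hexagon with
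triangular holes of side two on the axis. His answer is a product of two
determinants of ${}_4F_3$-series, and these are Schur complements of essentially
the same path matrices as ours. Thus, for $q=1$, the general shape of
\eqref{eq:all} is already in \cite{Gi}. What is new, besides the weight, is the
evaluation \eqref{eq:K}. Up to diagonal factors, it writes these Schur
complements as a triangular matrix times a Cauchy matrix. The expansion
\eqref{eq:main} and Theorems~\ref{thm:conj} and~\ref{thm:limit} all come from this
factorization.

Section~2 contains the proofs of the four theorems, apart from one lemma, which is
proved in Section~3. Some remaining questions are collected in Section~4.

\section{The proofs}

{\sc Proof of Theorems~\ref{thm:main} and \ref{thm:all}.} We proceed in four
steps.

\smallskip
{\it Step 1. Nonintersecting lattice paths.}
We use coordinates $(t,h)$, where $h$ is the height above the axis and $t$ is
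scaled so that rhombus $l$ has centre $(l,0)$. The midpoints of the vertical unit
edges are the \emph{points} $(t,h)$ with $2t$ and $t+h$ integral. The vertical
sides lie on the lines $t=t_0=(1-\eta)/2$ and $t=t_1=N+1-t_0$.

Join the midpoints of the two vertical sides of each nonhorizontal rhombus. This
is the usual bijection between tilings and families of $M$ nonintersecting paths
with steps $(\frac12,\pm\frac12)$, from the points $(t_0,h)$ to the points
$(t_1,h)$, $|h|\le(M-1)/2$. The points of the hexagon which are not visited are
the centres of the horizontal rhombi. Give a step ending at height $h$ the weight
$1/(q^h+q^{-h})$. Then the weight of a family is a constant multiple of the weight
of its tiling. If a path visits $(l,0)$, then $\sigma_l^-$ and $\sigma_l^+$ are
the signs of its steps into and out of this point.

Our vectors and matrices are indexed by the points of a large finite box which is
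symmetric about the axis. Let $W$ be the matrix of step weights. Then
$G=(I-W)^{-1}$ is the matrix of path generating functions. Write $\langle
t,h\rangle$ for the unit column vector at $(t,h)$, and put
\begin{gather*}
\bv_l=\langle l,0\rangle,\qquad
\bp_l=\hf\big(\langle l-\hf,\hf\rangle-\langle l-\hf,-\hf\rangle\big),\\
\bd_l=[\hf]\big(\langle l+\hf,\hf\rangle-\langle l+\hf,-\hf\rangle\big).
\end{gather*}
The factors $\frac12$ and $[\frac12]$ are the weights of a step onto and off the
axis.

The paths from $(0,0)$ to $(t,h)$, $|h|\le t$, have total weight
\[
F(t,h)=\frac{[\hf][1][\tfrac32]\cdots[t]}{[t+h]!\,[t-h]!}.
\]
If $t>0$ and each path is counted with the sign of its first step, the total is
$F(t,h)[h]/[t]$. (For more general formulas of this kind see \cite{BGR,Schl}.)
Both claims are clear for $t\le\frac12$. They follow by induction from
$F(t-\frac12,h\mp\frac12)=F(t,h)[t\pm h]/[t]$ and the identities
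\begin{align*}
[t+h]+[t-h]&=(q^h+q^{-h})[t],\\
[t+h][h-\hf]+[t-h][h+\hf]&=(q^h+q^{-h})[h][t-\hf].
\end{align*}
Since $F(n,0)=F(n-\frac12,\frac12)=\mu_n$ and
$\mu_n[\frac12]/[n-\frac12]=-\mu_n(-\frac12)$ for $n\ge1$, we obtain
\begin{equation}\label{eq:Toep}
\bv_k^\T G\bv_l=\mu_{l-k}(\hf),\qquad
\bd_k^\T G\bp_l=\delta_{k,l}-\mu_{l-k}(-\hf).
\end{equation}

\smallskip
{\it Step 2. From paths to determinants.}
Let the columns of $X$ and $Y$ be the unit vectors at the starting points and at
the end points, ordered by height. By the Lindstr\"om--Gessel--Viennot theorem
\cite[Theorem~1.2]{St}, the total weight of the families is $\det(X^\T GY)$, which
is therefore positive. The matrix
\begin{equation}\label{eq:border}
\begin{pmatrix}I-W&Y\\X^\T&0\end{pmatrix}
\end{equation}
has determinant $(-1)^M\det(I-W)\det(X^\T GY)$, where $\det(I-W)=1$. The upper
left block of its inverse is
\begin{equation}\label{eq:H}
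H=G-GY(X^\T GY)^{-1}X^\T G.
\end{equation}

With indeterminates $\xi_l,\alpha_l,\beta_l$, replace $I-W$ in \eqref{eq:border}
by $I-W+\Delta$, where
\[
\Delta=\sum_{l=1}^N\big(\xi_l\bv_l\bv_l^\T+\alpha_l\bp_l\bv_l^\T
-\beta_l\bv_l\bd_l^\T\big).
\]
This multiplies the determinant of \eqref{eq:border} by $\det(I+H\Delta)$. On the
other hand, $I-W+\Delta$ is triangular with determinant $\prod_l(1+\xi_l)$. Its
inverse is the path generating function in which each visit to $(l,0)$ has the
extra factor $1/(1+\xi_l)$, a step of sign $\sigma$ into $(l,0)$ the factor
$1+\alpha_l\sigma$, and a step of sign $\sigma$ out of $(l,0)$ the factor
$1+\beta_l\sigma$. A second application of the Lindstr\"om--Gessel--Viennot
theorem therefore gives
\begin{equation}\label{eq:gf}
\mathbb E\prod_{l=1}^N(1+\xi_l\chi_l)(1+\alpha_l\sigma_l^-)(1+\beta_l\sigma_l^+)
=\det(I+H\Delta).
\end{equation}

For any vectors $\mathbf x_i,\mathbf y_i$, the coefficient of
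$\prod_{i\in R}z_i$ in $\det(I+H\sum_iz_i\mathbf x_i\mathbf y_i^\T)$ is
$\det_{i,j\in R}(\mathbf y_i^\T H\mathbf x_j)$. Moreover, $H$ commutes with the
reflection in the axis, so that $\bv_k^\T H\bp_l=\bd_k^\T H\bv_l=0$. (This
splitting into even and odd vectors plays the role of Ciucu's factorization
theorem \cite{Ci}, on which \cite{FK} and \cite{Gi} rely.) Write
$H_+(k,l)=\bv_k^\T H\bv_l$ and $H_-(k,l)=\bd_k^\T H\bp_l$. Comparing coefficients
in \eqref{eq:gf}, we see that the expectation in \eqref{eq:all} equals
\[
(-1)^{|B|}\det\begin{pmatrix}
H_+[L,L]&0&H_+[L,B]\\ H_+[A,L]&0&H_+[A,B]\\ 0&H_-[B,A]&0\end{pmatrix}.
\]
This vanishes unless $|A|=|B|$. In that case, exchanging the last two block
columns cancels the sign and leaves $\det H_+[LA,LB]\det H_-[B,A]$. It remains to
show that $H_+=K$ and $H_-=K'$.

\smallskip
{\it Step 3. Moving the starting and end points to the axis.}
The matrix $H$ depends only on the column spaces of $X$ and $Y$. Let
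\begin{align*}
S&=\{1-m,\dots,0\},& E&=\{N+1,\dots,N+m\},\\
S'&=\{1-m,\dots,-\eta\},& E'&=\{N+1+\eta,\dots,N+m\}.
\end{align*}
Restrict the row vectors $\bv_s^\T G$, $s\in S$, and $\bd_s^\T G$, $s\in S'$, to
the line $t=t_0$. The former are even in $h$ and the latter are odd. The vectors
with index $s$ vanish for $|h|>t_0-s$ and do not vanish at $h=t_0-s$. Since
$t_0+m-1=(M-1)/2$, these $M$ vectors form a basis of the row space of $X^\T$. In
the same way, the restrictions of $G\bv_e$, $e\in E$, and $G\bp_e$, $e\in E'$, to
the line $t=t_1$ form a basis of the column space of $Y$.

Use these bases in \eqref{eq:H}. A path meets each vertical line in its range
exactly once, and $\bv_l,\bp_l,\bd_l$ are supported in $t_0\le t\le t_1$ for
$1\le l\le N$. Hence all the entries we need are given by \eqref{eq:Toep}, or
vanish by symmetry. In particular, $X^\T GY$ is block diagonal, with blocks
$(\mu_{e-s}(\frac12))_{s\in S,e\in E}$ and
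$(-\mu_{e-s}(-\frac12))_{s\in S',e\in E'}$. If we define
\begin{equation}\label{eq:Schur}
D_\tau^{S,E}(k,l)=\mu_{l-k}(\tau)-\sum_{e\in E,\,s\in S}
\mu_{e-k}(\tau)\,(C^{-1})_{e,s}\,\mu_{l-s}(\tau),
\end{equation}
where $C=(\mu_{e-s}(\tau))_{s\in S,e\in E}$, then
\[
H_+(k,l)=D_{1/2}^{S,E}(k,l),\qquad
H_-(k,l)=\delta_{k,l}-D_{-1/2}^{S',E'}(k,l).
\]

\smallskip
{\it Step 4. Evaluation.}
The following lemma is proved in Section~3.

\begin{lem}\label{lem}
Let $\tau=\pm\frac12$, $m\ge0$, $S=\{1-m,\dots,0\}$ and $E=\{N+1,\dots,N+m\}$.
Then $C$ is invertible, and $D_\tau^{S,E}(k,l)=K_\tau^{N,m}(k,l)$ for
$1\le k,l\le N$.
\end{lem}

This gives $H_+=K$ at once. Adding $\eta$ to all indices turns $S',E'$ into the
sets $S,E$ for the parameters $N+2\eta$ and $m-\eta$, so that $H_-=K'$.
Theorem~\ref{thm:all} follows, and its case $A=B=\emptyset$ is the first equality
in \eqref{eq:main}.

By \eqref{eq:K}, $K$ is the product of four matrices: $(\mu_{k-j})_{k,j}$, the
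diagonal matrix with entries $\mu_{j-1}\rho(j-\frac12)$, the matrix
$(1/[l-j+\frac12])_{j,l}$, and the diagonal matrix with entries
$[\frac12]_l/([l-1]!\,\rho(l))$. Apply the Cauchy--Binet formula and Cauchy's
determinant in the form
\[
\det_{a,b}\frac1{[x_a-y_b]}
=\frac{\prod_{a<b}[x_b-x_a][y_a-y_b]}{\prod_{a,b}[x_a-y_b]}.
\]
Since $\det(\mu_{l_a-j_b})=0$ unless $j_i\le l_i$ for all $i$, we obtain the
second equality in \eqref{eq:main}.\qed

\bigskip
{\sc Proof of Theorem~\ref{thm:conj}.}
Suppose that $l_1=1$, so that also $j_1=1$ in \eqref{eq:main}. We claim that
\begin{equation}\label{eq:shift}
w(J,L)=w(\{j_2-1,\dots,j_r-1\},\{l_2-1,\dots,l_r-1\}).
\end{equation}
Indeed, the first row of the determinant in \eqref{eq:w} is $(1,0,\dots,0)$. The
other factors which involve $l_1$ or $j_1$ multiply to
\[
\prod_{i=2}^r\frac{[l_i-1]}{[l_i-\hf]}\,\frac{[j_i-1]}{[j_i-\frac32]}.
\]
This converts $[\frac12]_{l_i}/[l_i-1]!$ into $[\frac12]_{l_i-1}/[l_i-2]!$ and
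$\mu_{j_i-1}$ into $\mu_{j_i-2}$, which proves \eqref{eq:shift}.

For $L=\{1,\dots,r-1,r+k\}$, the sets in \eqref{eq:main} are
$J=\{1,\dots,r-1,r+j\}$ with $0\le j\le k$. Using \eqref{eq:shift} $r-1$ times, we
get
\[
w(J,L)=w(\{j+1\},\{k+1\})
=\frac{[\hf]_{k+1}}{[k]!}\,\frac{\mu_j\,\mu_{k-j}}{[k-j+\hf]},
\]
which proves \eqref{eq:single}. The case $k=0$ is
$P(\{1,\dots,r\})=\prod_{i=1}^r\rho(i-\frac12)/\rho(i)$. Dividing \eqref{eq:main}
by this and using \eqref{eq:theta}, we obtain the formula in (b) with
\[
Q_L=\sum_Jw(J,L)\prod_{i=1}^r\prod_{z=i}^{j_i-1}\theta(z-\hf).
\]
The term for $J$ has degree at most $\sum_i(j_i-i)$ in $Z$, and $w(L,L)\ne0$. So
the degree of $Q_L$ is as stated.

Now let $q=1$, and write $(x)_n$ for $[x]_n$. Conjecture~1 of \cite{FK} holds for
$\eta=0$ (see \cite[Sec.~1]{By}), and hence for $\eta=1$ by
Theorem~\ref{thm:main}. Conjectures~2 and~3 therefore amount to formulas for
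$R_k=P(\{1,\dots,r-1,r+k\})/P(\{1,\dots,r\})$ with $k=1,2$. Put
$f=(r-\frac12)(N-r+\frac12)$ and $g=(r+\frac12)(N-r-\frac12)$. By
\eqref{eq:single},
\begin{align*}
\theta(r)R_1&=\tfrac14+\tfrac34\,\theta(r-\hf)
=\frac3{4f}\Big(Z+\frac{4f}3\Big),\\
\theta(r)\theta(r+1)R_2&=\tfrac9{64}+\tfrac5{32}\,\theta(r-\hf)
+\tfrac{45}{64}\,\theta(r-\hf)\theta(r+\hf)\\
&=\frac{45}{64fg}\Big(Z^2+\frac{9f+11g}9Z+\frac{64fg}{45}\Big).
\end{align*}
With $Z=m(m+N)$, these read
\[
R_1=\frac{3r(N-r)\big(Z+\frac13(2r-1)(2N-2r+1)\big)}
{(2r-1)(2N-2r+1)(m+r)(m+N-r)}
\]
and
\begin{multline*}
R_2=\frac{45}{64}\,\frac{(r)_2\,(N-r-1)_2}
{(r-\hf)_2\,(N-r-\hf)_2\,(m+r)_2\,(m+N-r-1)_2}\\
\times\Big(Z^2+\tfrac19\big((20r+1)N-20r^2-2r-5\big)Z\\
+\tfrac4{45}(2r-1)(2r+1)(2N-2r-1)(2N-2r+1)\Big).
\end{multline*}
These are exactly the factors by which Conjectures~2 and~3 differ from
Conjecture~1. The conjectures also allow $m=\eta=0$. Then there is only one
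tiling, it contains all $N$ rhombi, and both factors equal $1$.\qed

\bigskip
{\sc Proof of Theorem~\ref{thm:limit}.}
Let $k-u$ and $l-u$ be fixed. We first show that the sum in \eqref{eq:K} is
asymptotic to its last term. The numbers
$b_j=\mu_{j-1}(1-\tau)\rho(j-\tau)$ are positive. Since $[x+y]\ge q^y[x]$ for
$x>0$ and $y\ge0$,
\[
\frac{b_{j+1}}{b_j}=\frac{[j+m-\tau]}{[j]}\,\frac{[N-j+\tau+m]}{[N-j+\tau]}
\ge q^{2m-1}\qquad(1\le j<N).
\]
Also $|\mu_n(\tau)|\le1$ and $|[l-j+\tau]|\ge[\frac12]$. Hence the terms with
$j<k$ together are $O(q^{-2m})$ times the term $j=k$.

From $[x]=q^x(1-q^{-2x})/(q-q^{-1})$ we get, as $n\to\infty$,
\[
\mu_n(\tau)\sim\gamma_\tau\,q^{(\tau-1)n},\qquad
\gamma_\tau=\prod_{i\ge0}\frac{1-q^{-2\tau-2i}}{1-q^{-2-2i}}.
\]
Likewise $\rho(z)\sim q^{m(2z-N-1)}$ as $z$ and $N-z$ tend to infinity, uniformly
in $m$. Therefore
\[
K_\tau^{N,m}(k,l)\sim\gamma_\tau\gamma_{1-\tau}\,
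\frac{q^{\tau(l-k+1)}\,q^{-2m(l-k+\tau)}}{q^{l-k+\tau}-q^{k-l-\tau}}.
\]
Here $\gamma_{1/2}=\gamma$ and $\gamma_{-1/2}\gamma_{3/2}=-q\gamma^2$. Put
$\kappa(d)=\gamma^2q^{d/2+1/4}/(q^d-q^{-d})$. For fixed $a-u$ and $b-u$, and with
$d=b-a+\frac12$, we find
\begin{equation}\label{eq:asy}
K(a,b)\sim\kappa(d)\,q^{-2md},\qquad K'(b,a)\sim-\kappa(d)\,q^{2(m-\eta)d}.
\end{equation}
The term $\delta_{a,b}$ in $K'$ is negligible, because $a=b$ means $d=\frac12$. In
particular $P(\{a\})=K(a,a)\to0$, which is the first assertion.

Now insert \eqref{eq:asy} in \eqref{eq:all}, with $L=\emptyset$ and $|A|=|B|=n$.
Any power $q^{cd}$ is a function of $a$ times a function of $b$, so it can be
taken out of the determinants. The powers involving $m$ cancel, and the
expectation tends to
\[
(-1)^n\Big(\det_{a\in A,\,b\in B}\kappa(d)\,q^{-\eta d}\Big)^2.
\]
Of the two strips which carry $\sigma_a^-$ and $\sigma_b^+$, let $2u+x$ be the odd
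one and $2u+y$ the even one. Then $(y-x)/2=(-1)^\eta d$. Since
$\kappa(d)q^{-d}=-\kappa(-d)$, the entry $\kappa(d)q^{-\eta d}$ equals
$(-1)^\eta\,2\Lambda(x,y)$. The matrix $2\Lambda-I$ is symmetric and vanishes
between indices of equal parity. It follows that, for every finite
$\Omega'\subset\mathbb Z$,
\[
\mathbb E\prod_{x\in\Omega'}\sigma_{2u+x}\longrightarrow
\det(2\Lambda-I)[\Omega',\Omega'].
\]
Both sides are $0$ if $\Omega'$ has unequal numbers of odd and even elements. By
the first assertion, the probability in the theorem is
$\mathbb E\prod_{x\in\Omega}\frac12(1+\sigma_{2u+x})+o(1)$. Expanding the product,
we see that it tends to
\[
2^{-|\Omega|}\sum_{\Omega'\subseteq\Omega}\det(2\Lambda-I)[\Omega',\Omega']
=\det\Lambda[\Omega,\Omega].\qquad\qed
\]

\section{Proof of Lemma~\ref{lem}}

The idea is to recognize \eqref{eq:Schur} as the error of an interpolation.
Lagrange interpolation also underlies Petrov's formula in \cite{Pe}, where it is
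applied along a side of the polygon. Here it is applied along the axis.

For $q>1$, let $\mathcal P_n$ be the space of functions $q^{-nz}f(q^{2z})$ with $f$
a polynomial of degree at most $n$. For $q=1$, let it be the space of polynomials
in $z$ of degree at most $n$. Put $\mathcal P_{-1}=0$. A product of $n$ factors of
the form $[z+c]$ lies in $\mathcal P_n$. An element of $\mathcal P_n$ which
vanishes at a real number $c$ is $[z-c]$ times an element of $\mathcal P_{n-1}$.
Consequently, for $\Psi\in\mathcal P_{k-1}$ and distinct real $z_1,\dots,z_k$,
\begin{equation}\label{eq:Lag}
\frac{\Psi(z)}{\prod_{j=1}^k[z-z_j]}
=\sum_{j=1}^k\frac{\Psi(z_j)}{[z-z_j]\prod_{i\ne j}[z_j-z_i]}.
\end{equation}

\smallskip
{\it Step 1. Removing a common factor.}
For positive integers $z$ let $\varphi(z)=[\tau]_z/[z+m-1]!$, which is not zero.
Then
\begin{align}
\mu_{z+i}(\tau)&=\varphi(z)\,[z+\tau]_i\,[z+i+1]_{m-1-i}&&(0\le i<m),
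\label{eq:a}\\
\mu_{z-k}(\tau)&=\varphi(z)\,\frac{[z-k+1]_{m+k-1}}{[z-k+\tau]_k}&&(k\ge1).
\label{eq:b}
\end{align}
For $z<k$ both sides of \eqref{eq:b} vanish, since the numerator contains the
factor $[0]$.

The function $[z+\tau]_i[z+i+1]_{m-1-i}$ lies in $\mathcal P_{m-1}$. It vanishes
at $z=-\tau-i'$ for $0\le i'<i$, but not for $i'=i$, because $\tau$ is not an
integer. So these $m$ functions form a basis of $\mathcal P_{m-1}$. A nonzero
element of $\mathcal P_{m-1}$ cannot vanish at all $m$ points of $E$. Hence $C$ is
invertible.

\smallskip
{\it Step 2. The zeros.}
Fix $k$ with $1\le k\le N$. By \eqref{eq:Schur}, \eqref{eq:a} and \eqref{eq:b},
there is an $f\in\mathcal P_{m-1}$ such that, for all positive integers $z$,
\[
D_\tau^{S,E}(k,z)=\frac{\varphi(z)\,\Phi(z)}{[z-k+\tau]_k},\qquad
\Phi(z)=[z-k+1]_{m+k-1}-f(z)\,[z-k+\tau]_k.
\]
The function $\Phi$ lies in $\mathcal P_{m+k-1}$. It vanishes on $E$, because
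\eqref{eq:Schur} vanishes for $l\in E$. Thus
\[
\Phi(z)=[N+1-z]_m\,\Psi(z)\qquad\text{with }\Psi\in\mathcal P_{k-1}.
\]

\smallskip
{\it Step 3. The values of $\Psi$.}
We have $[z-k+\tau]_k=\prod_{j=1}^k[z-z_j]$ with $z_j=j-\tau$. At these $k$ points
the unknown function $f$ drops out of $\Phi$, and we get
\[
\Psi(z_j)=\frac{[j-k+1-\tau]_{m+k-1}}{[N+1-j+\tau]_m}
=(-1)^{k-j}\,[\tau]_{k-j}\,[1-\tau]_{j-1}\,\rho(j-\tau).
\]
Moreover, $\prod_{i\ne j}[z_j-z_i]=(-1)^{k-j}[j-1]!\,[k-j]!$. So \eqref{eq:Lag}
yields
\[
D_\tau^{S,E}(k,l)=\varphi(l)\,[N+1-l]_m\sum_{j=1}^k
\frac{\mu_{k-j}(\tau)\,\mu_{j-1}(1-\tau)\,\rho(j-\tau)}{[l-j+\tau]}.
\]
For $1\le l\le N$, the factor in front of the sum is
$[\tau]_l/([l-1]!\,\rho(l))$. This is \eqref{eq:K}.\qed

\section{Open problems}

\noindent{\it Question 1.} Are the coefficients $w(J,L)$ always nonnegative?

\smallskip
For $m=0$ we have $\rho=1$, and Lemma~\ref{lem} shows that $K$ is unitriangular.
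The expansion of its minors then gives $\sum_Jw(J,L)=1$. The coefficients in
\eqref{eq:single} are positive. In general, however, both determinants which make
up \eqref{eq:w} can be negative. A positive answer would express $P(L)$ as an
average over a random set $J$ whose distribution does not depend on the hexagon.
One would then want a combinatorial construction of $J$.

\medskip
\noindent{\it Question 2.} What remains of \eqref{eq:K} without the reflection
symmetry?

\smallskip
We used the symmetry to separate even from odd vectors, and so our argument does
not apply to hexagons with three different side lengths or to the general
$q$-Racah weight. For the same reason it gives no single sum for a rhombus far
from the axis. An extension to those hexagons and weights would be a natural route
to the full conjecture of Knizel and Petrov.

\end{document}
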